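\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\one}{\mathtt{1}}
\newcommand{\NM}{\mathrm{N}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Automaton monoids \emph{vs} automaton groups:\\ beyond quadratic normalisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Picantin proved that a monoid with a quadratic normalisation obeying the domino rule is an automaton monoid. We replace this hypothesis with a necessary and sufficient one, which involves neither quadratic rules nor a finite presentation. In particular, a left-cancellative monoid is an automaton monoid as soon as some normal form can be computed by iterated runs of a letter-to-letter transducer. The new examples include all finitely generated submonoids of trace monoids.

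We then refute two natural further extensions. First, residual finiteness cannot replace the domino rule: at the very first breadth beyond that rule, there is a residually finite monoid which embeds in no automaton semigroup. Second, the theorem does not pass to groups of fractions: the braid group $\BB_n$ is an automaton group if, and only if, $n\le 3$. This answers a question of Picantin.
\end{abstract}

\section{Introduction}

A letter-to-letter transducer can serve a monoid in two ways. It can compute normal forms, as in the theory of automatic structures~\cite{Epstein}. Its states can also generate the monoid, as in the theory of automaton (semi)groups~\cite{Cain,Nek}. Picantin~\cite{Pic} related these two uses by exchanging states and letters.

\subparagraph*{The known bridge}
His theorem (Theorem~\ref{thm-pic} below) concerns quadratic normalisations, in the sense of Dehornoy and Guiraud~\cite{DG}. It assumes a condition~(U) on the unit and the domino rule~(H), and it makes trace, braid, Garside and plactic monoids into automaton monoids. We know of no later extension of it. Certain automatic groups have been embedded in groups of asynchronous transducers~\cite{BBM,Cont}, but such transducers need not preserve lengths and do not yield automaton groups.

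\subparagraph*{Related open problems}
Automaton monoids are residually finite. The bicyclic monoid is not, and this is how~\cite{Pic} shows that (H) cannot simply be dropped. The best possible statement would thus be a positive answer to the following question.
\begin{quote}
\textbf{Question.} Is every residually finite monoid with a quadratic normalisation, or with an automatic structure, an automaton monoid?
\end{quote}
For groups, Problem~A of~\cite{Pic} asks for obstructions to self-similarity. The other two problems of that paper are as follows, the first being Sushchanskii's \cite[16.84]{Kou}.
\begin{quote}
\textbf{Problem B.} Does the braid group $\BB_n$ embed in an automaton group?

\textbf{Problem C.} If an automaton monoid has a group of fractions, must this group be an automaton group?
\end{quote}

\subparagraph*{Our contributions}
We characterise automaton monoids by means of Thurston transducers (Theorem~\ref{thm-main}), and recover Picantin's theorem as a special case. For left-cancellative monoids, any transducer that computes a normal form by iterated runs is enough (Corollary~\ref{cor-cancel}). The extension is strict, even among monoids with a quadratic normalisation and even if the generators may be changed (Example~\ref{ex-strict}). It also reaches every finitely generated submonoid of a trace monoid (Theorem~\ref{thm-trace}).

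Both parts of the Question have a negative answer, even if one only asks for an embedding (Theorem~\ref{thm-rot}).

Finally, we determine which braid groups are automaton groups (Theorem~\ref{thm-braid}). For $n\ge4$, the group $\BB_n$ has no faithful self-similar action at all, whether finite-state or not, and whether transitive or not. Hence Problem~C fails for the very example that motivated it. Problem~B allows states outside $\BB_n$, and we do not solve it.

\subparagraph*{Organisation}
Section~\ref{sec-prelim} presents a small example. Sections~\ref{sec-mealy} and~\ref{sec-quad} contain the definitions. Section~\ref{sec-main} proves the positive results, and Section~\ref{sec-groups} treats braid groups. Section~\ref{sec-ex} collects examples, the counterexample to the Question, and what remains open.

\section{A preliminary example}\label{sec-prelim}

Consider the monoid
\[\EE=\langle\, a,b,z : ba=ab,\ bz=az\,\rangle.\]
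For a word $u$, let $h(u)$ be the word obtained by changing every $b$ into $a$. Let $j(u)$ count the letters $b$ after the last $z$, or in the whole word if it contains no $z$. Both relations preserve $h$ and $j$. The rules $ba\to ab$ and $bz\to az$ lead from $u$ to a word $wb^{j(u)}$ with $wa^{j(u)}=h(u)$. So the pair $(h,j)$ is a complete invariant. Moreover, $j(vu)$ equals $j(u)$ if $u$ contains $z$, and $j(v)+j(u)$ otherwise. It follows that $\EE$ is left-cancellative.

The transducer of~\cite{Pic} sweeps a word once with these rules, keeps the last letter, and outputs the rest. Here it fails: the equal elements $aaz$ and $bbz$ give the distinct outputs $aa$ and $ba$.

Consider instead the following transducer with five states. Each entry shows the output letter and the next state. An extra letter $\one$ stands for the unit; it is copied without change of state, and it is erased by $h$.
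\[
\begin{array}{l|ccc}
 & a & b & z\\ \hline
\circ & a,\ \circ & a,\ \bullet & z,\ \circ\\
\bullet & a,\ \bullet & b,\ \bullet & z,\ \circ\\
{[x]}\ \text{ for }x\in\{\one,a,z\} & x,\ [a] & x,\ [a] & x,\ [z]
\end{array}
\]
A run from $\circ$ preserves $h$. It ends at $\bullet$ exactly when $j>0$, and it replaces $j$ with $\max(j-1,0)$. A run from $[\one]$ ends at the last letter of $h(u)$, if there is one, and outputs the rest of $h(u)$. In both cases, the arrival state and the element that is output depend only on the element that is read. Iterated runs from these two states reveal $j(u)$ and $h(u)$.

We shall see that these observations suffice to make $\EE$ an automaton monoid.

\section{Mealy automata and self-similar structures}\label{sec-mealy}

\begin{definition}
A \emph{Mealy automaton} consists of a finite stateset $Q$, a finite alphabet $X$, and two maps $(x,q)\mapsto x\cdot q\in X$ and $(x,q)\mapsto q|_x\in Q$. When the state $q$ reads $x$, it outputs $x\cdot q$ and moves to $q|_x$.

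Its \emph{dual} has stateset $X$ and alphabet $Q$. When the state $x$ reads $q$, it outputs $q|_x$ and moves to $x\cdot q$. We call this dual a \emph{transducer over $Q$}.
\end{definition}

For $u\in Q^*$, let $x\cdot u$ be the arrival state and $u|_x$ the output of the run of the transducer on $u$ from $x$. Then
\begin{equation}\label{eq-cocycle}
x\cdot uv=(x\cdot u)\cdot v,\qquad (uv)|_x=u|_x\;v|_{x\cdot u}.
\end{equation}
The \emph{production function} $\sigma_u\colon X^*\to X^*$ fixes the empty word and satisfies
\begin{equation}\label{eq-action}
\sigma_u(x\mathbf y)=(x\cdot u)\;\sigma_{u|_x}(\mathbf y).
\end{equation}
It preserves lengths and prefixes, and $\sigma_{uv}=\sigma_v\circ\sigma_u$. The word $\sigma_u(x_1\cdots x_k)$ lists the arrival states of $k$ successive runs, started from $x_1,\dots,x_k$. The first run reads $u$, and each later run reads the preceding output.

The automaton \emph{generates} the quotient of $Q^*$ that identifies $u$ and $v$ when $\sigma_u=\sigma_v$. Such a monoid is an \emph{automaton monoid}. With $Q^+$ in place of $Q^*$, one obtains an \emph{automaton semigroup}. The automaton is \emph{invertible} if every state permutes $X$. The group generated by the $\sigma_q$ is then an \emph{automaton group}.

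\begin{definition}
A \emph{self-similar structure} on a monoid $M$ is a finite right $M$-set $X$, together with \emph{sections} $m|_x\in M$ that satisfy $1|_x=1$ and~\eqref{eq-cocycle}. It is \emph{faithful} if the action on $X^*$ defined by~\eqref{eq-action} is faithful.
\end{definition}

Every automaton monoid or group has a faithful self-similar structure. Conversely, a faithful structure and a finite generating set closed under sections give an automaton that generates $M$. Unlike~\cite{Pic}, we do not include this finiteness in the term \emph{self-similar}.

\section{Quadratic normalisations and Thurston transducers}\label{sec-quad}

From now on, $Q$ is a finite generating subset of a monoid $M$, and it contains the unit $\one$. We write $u\equiv v$ when two $Q$-words represent the same element.

\begin{definition}[\cite{DG,Pic}]
A \emph{normalisation} for $M$ is a length-preserving map $\NM\colon Q^*\to Q^*$ with the following properties. It fixes the letters, it satisfies $\NM(u\NM(w)v)=\NM(uwv)$, and $M$ is presented by the relations $w=\NM(w)$ together with the relation that deletes $\one$.

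Fixed words of $\NM$ are \emph{normal}. Let $\NM_i$ apply $\NM$ to the letters in positions $i$ and $i+1$, and let $\NM_{i_1\cdots i_k}$ apply $\NM_{i_1},\dots,\NM_{i_k}$ in this order. The normalisation is \emph{quadratic} if a word is normal exactly when its factors of length two are, and if $\NM(w)$ can always be reached from $w$ by maps $\NM_i$.

Its \emph{breadth} is the pair $(d,p)$ of least integers such that $\NM$ coincides on $Q^3$ with $\NM_{212\cdots}$ ($d$ indices) and with $\NM_{121\cdots}$ ($p$ indices). One has $|d-p|\le1$.
\end{definition}

The two conditions of~\cite{Pic}, written there as pictograms, are
\begin{itemize}
\item[(U)] $\NM(q\one)=\NM(\one q)=\one q$ for every $q\in Q$;
\item[(H)] $p\le3$, that is, $\NM=\NM_{121}$ on $Q^3$.
\end{itemize}
Let $\mathcal T_\NM$ be the transducer over $Q$ with stateset $Q$ defined by $\NM(xq)=q|_x\,(x\cdot q)$.

\begin{theorem}[Picantin~\cite{Pic}]\label{thm-pic}
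If $\NM$ is a quadratic normalisation for $M$ satisfying {\rm(U)} and {\rm(H)}, then the dual of $\mathcal T_\NM$ generates $M$.
\end{theorem}

Computing normal forms by iterated runs is an idea of Thurston \cite[Chapter~9]{Epstein}. The next definition keeps only this idea. The states need not be elements of $M$, and the transitions need not be relations of $M$.

\begin{definition}\label{def-thurston}
A \emph{Thurston transducer} for $M$ is a transducer over $Q$, with a set $I$ of \emph{initial} states, such that
\[u\equiv v\quad\Longleftrightarrow\quad \sigma_u\text{ and }\sigma_v\text{ coincide on }I^*.\]
It is \emph{cancellable} if every state can be written as $i\cdot w$, where $i\in I$ and $w|_i$ represents a left-cancellable element of $M$.
\end{definition}

Here $m$ is \emph{left-cancellable} if $mm'=mm''$ implies $m'=m''$. The following lemma is the usual domino argument of~\cite{DG}.

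\begin{lemma}\label{lem-domino}
Under the hypotheses of Theorem~\ref{thm-pic}, $\mathcal T_\NM$ is a cancellable Thurston transducer for $M$, with $I=\{\one\}$.
\end{lemma}

\begin{proof}
Let $s_k\cdots s_1$ be normal and let $q_0\in Q$. Define $q_i$ and $t_i$ by $\NM(s_iq_{i-1})=q_it_i$, so that $\sigma_{q_0}(s_1\cdots s_k)=t_1\cdots t_k$. Since $s_{i+1}s_i$ is normal, we have
\[q_{i+1}t_{i+1}t_i=\NM_{21}(s_{i+1}s_iq_{i-1})=\NM_{121}(s_{i+1}s_iq_{i-1}),\]
and this word is normal by (H). Hence $\NM(s_k\cdots s_1q_0)=q_kt_k\cdots t_1$.

By (U), we have $\NM(\one w)=\one\NM(w)$ for every $w$. Induction on $|u|$ now shows that $\sigma_u(\one^k)$ is the mirror image of $\NM(\one^{k-|u|}u)$ for $k\ge|u|$. This normal word represents the same element as $u$. For large $k$, it is unchanged when a defining relation is applied to $u$, because (U) moves units to the left. So $\mathcal T_\NM$ is a Thurston transducer.

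Finally, each state $q$ equals $\one\cdot q$, and the output $q|_\one=\one$ is left-cancellable.
\end{proof}

\section{From a Thurston transducer to a self-similar structure}\label{sec-main}

Definition~\ref{def-thurston} only requires the relations of $M$ to hold on $I^*$. We have to extend them to the whole of $X^*$. Call a state $x$ \emph{coherent} if $u\equiv v$ implies both $x\cdot u=x\cdot v$ and $u|_x\equiv v|_x$.

\begin{lemma}\label{lem-initial}
Every initial state of a Thurston transducer is coherent.
\end{lemma}

\begin{proof}
Let $u\equiv v$ and $i\in I$. Then $\sigma_u(i\mathbf y)=\sigma_v(i\mathbf y)$ for every $\mathbf y\in I^*$. By~\eqref{eq-action}, we get $i\cdot u=i\cdot v$, and the production functions of $u|_i$ and $v|_i$ coincide on $I^*$. Hence $u|_i\equiv v|_i$.
\end{proof}

\begin{proposition}\label{prop-spread}
If $x$ is coherent and $w|_x$ represents a left-cancellable element, then $x\cdot w$ is coherent.
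\end{proposition}

\begin{proof}
Put $y=x\cdot w$ and let $u\equiv v$. Apply the coherence of $x$ to $wu\equiv wv$. By~\eqref{eq-cocycle}, this gives $y\cdot u=y\cdot v$ and $w|_x\,u|_y\equiv w|_x\,v|_y$. It remains to cancel $w|_x$.
\end{proof}

\begin{theorem}\label{thm-main}
A finitely generated monoid $M$ is an automaton monoid if, and only if, it admits a cancellable Thurston transducer over some finite generating set. The dual of any such transducer generates $M$.
\end{theorem}

\begin{proof}
Take a cancellable Thurston transducer. If $\sigma_u=\sigma_v$, then $u\equiv v$ by definition. All states are coherent by Lemma~\ref{lem-initial} and Proposition~\ref{prop-spread}. Using~\eqref{eq-action} and induction on $k$, we deduce that $u\equiv v$ implies $\sigma_u=\sigma_v$ on $X^k$. So the dual generates $M$.

The converse is formal. Take an automaton that generates $M$, add a state acting as the identity, and merge the states with equal production functions. Its dual, with $I=X$, is a Thurston transducer. It is cancellable, since $w$ can be taken empty.
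\end{proof}

Theorem~\ref{thm-pic} follows from Lemma~\ref{lem-domino} and Theorem~\ref{thm-main}. For left-cancellative monoids we can go further. The states may then store information about the word that is not determined by the element it represents.

\begin{corollary}\label{cor-cancel}
Let $M$ be left-cancellative. Assume that there are a transducer over $Q$, a set $I$ of its states, and a labelling $\lambda$ of its states, extended letterwise to words, such that
\[u\equiv v\quad\Longleftrightarrow\quad\lambda\circ\sigma_u\text{ and }\lambda\circ\sigma_v\text{ coincide on }I^*.\]
Then $M$ is an automaton monoid. This applies in particular when the labels of the arrival states of iterated runs spell a normal form, followed by padding symbols.
\end{corollary}

\begin{proof}
Discard the states that are not accessible from $I$. Write $x\approx y$ if $\lambda(x\cdot w)=\lambda(y\cdot w)$ and $w|_x\equiv w|_y$ hold for all $w\in Q^*$. In this case $q|_x=q|_y$ for each $q\in Q$. Cancelling this letter in $(qw)|_x\equiv(qw)|_y$ gives $x\cdot q\approx y\cdot q$. So there is a quotient transducer, and $\lambda$ descends to it.

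Let $u\equiv v$ and $i\in I$. The proof of Lemma~\ref{lem-initial}, applied to $uw\equiv vw$, gives $\lambda(i\cdot uw)=\lambda(i\cdot vw)$ and $(uw)|_i\equiv(vw)|_i$ for every $w$. In particular $u|_i\equiv v|_i$, and cancelling this element yields $i\cdot u\approx i\cdot v$.

Thus the initial states of the quotient are coherent. By induction, equivalent words act equally on words of initial states. The converse holds because $\lambda$ descends. The quotient is therefore a Thurston transducer, and it is cancellable because $M$ is left-cancellative.
\end{proof}

Each run of $\mathcal T_\NM$ removes a last letter, and this operation does not restrict to submonoids. Runs that keep only a fraction of the letters are better suited to them.

\begin{theorem}\label{thm-trace}
Let $T$ be a trace monoid and let $F$ be a finite monoid. Every finitely generated submonoid $M$ of $T\times F$ is an automaton monoid.
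\end{theorem}

\begin{proof}
A trace is determined by its projections to the single letters and to the pairs of non-commuting letters~\cite{Traces}. So there are morphisms $p_j\colon M\to A_j^*$, for $1\le j\le r$ and finite alphabets $A_j$, and a morphism $f\colon M\to F$, which together separate the elements of $M$. We discard the trivial $p_j$.

We can arrange that there are injective morphisms $e_j\colon A_j^*\to M$. If $p_j(M)$ is commutative, it consists of powers of one word, so we may take $|A_j|=1$. Any element with a nonempty image then generates a copy of $A_j^*$. Otherwise, two elements of $M$ have non-commuting images. They generate a free monoid of rank two, which contains a copy of $A_j^*$.

The map $\ell(m)=\sum_j|p_j(m)|$ is additive and has finite fibres. Choose an integer $C\ge1$ that bounds all $\ell(e_j(a))$ with $a\in A_j$. Then choose $B\ge2C$ such that $Q=\{m:\ell(m)\le B\}$ generates $M$. Put
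\[X=F\ \sqcup\ (Q\cup\{\infty\})\ \sqcup\ \bigl(\{1,\dots,r\}\times\ZZ/2C\ZZ\bigr).\]
Let $m$ act on $F$ by right multiplication by $f(m)$. Let it act on $Q\cup\{\infty\}$ by right multiplication, where $\infty$ stands for the ideal $\{\ell>B\}$. All sections at these states are trivial.

For a word $a_1\cdots a_n$, let $\delta_k(a_1\cdots a_n)$ be the subword of those $a_i$ for which $2C$ divides $k+i$. Set
\[(j,k)\cdot m=(j,\ k+|p_j(m)|),\qquad m|_{(j,k)}=e_j\bigl(\delta_k(p_j(m))\bigr).\]
Since $\delta_k(ww')=\delta_k(w)\,\delta_{k+|w|}(w')$, this is a self-similar structure. It satisfies
\begin{equation}\label{eq-contract}
\ell(m|_x)\le C\,\lceil \ell(m)/2C\rceil<\ell(m)/2+C,
\end{equation}
so $Q$ is closed under sections.

Suppose that two elements $m\ne m'$ act equally on $X^*$, and choose them with $L=\max(\ell(m),\ell(m'))$ minimal. The first two parts of $X$ give $f(m)=f(m')$ and $L>B$. Hence $p_j(m)\ne p_j(m')$ for some $j$. A word is determined by its images under all the $\delta_k$, so $m|_{(j,k)}\ne m'|_{(j,k)}$ for some $k$. These two sections act equally. By~\eqref{eq-contract} and $L>2C$, they contradict the minimality of $L$.

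We have obtained a Thurston transducer over $Q$ with $I=X$, and Theorem~\ref{thm-main} applies.
\end{proof}

\section{From monoids to groups}\label{sec-groups}

We begin with an obstruction. Its proof treats injective and non-injective virtual endomorphisms separately. This idea is due to Kapovich~\cite{Kap}, who applied it to a single virtual endomorphism of a non-arithmetic lattice. Here we must handle several of them at once, as well as a centre.

\begin{definition}
An infinite group $\Gamma$ is \emph{rigid} if the following hold.
\begin{itemize}
\item[(R1)] Every injective morphism from a finite-index subgroup of $\Gamma$ to $\Gamma$ is the restriction of an inner automorphism.
\item[(R2)] There is a finite-index subgroup $\Gamma_0$ such that $[N,N']\ne1$ whenever $N$ and $N'$ are nontrivial normal subgroups of a finite-index subgroup of $\Gamma_0$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop-obstruct}
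Let $\Gamma$ be rigid, and let $p\colon G\to\Gamma$ be a group morphism with central kernel $Z$. Assume that $p$ has a splitting $s\colon P\to G$ over some finite-index subgroup $P$ of $\Gamma$. Then no self-similar structure on $G$ is faithful.
\end{proposition}

\begin{proof}
Take a self-similar structure with alphabet $X$. Let $H$ be the finite-index subgroup of $G$ that fixes $X$ pointwise. By~\eqref{eq-cocycle}, each map $\varphi_x\colon H\to G$, $h\mapsto h|_x$, is a morphism. Choose a finite-index normal subgroup $L$ of $\Gamma$ inside $\Gamma_0\cap s^{-1}(H)$, and put
\[\psi_x=p\circ\varphi_x\circ s\colon L\to\Gamma.\]

Let $K$ be the intersection of $L$ with all $\Gamma$-conjugates of those kernels $\ker\psi_x$ that are nontrivial. Each kernel is normal in $L$, so it has finitely many conjugates, all normal in $L$. Normal subgroups satisfy $[N,N']\le N\cap N'$. By (R2), $K$ is therefore a nontrivial normal subgroup of $\Gamma$.

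We have $\psi_x(K)\le K$ for every $x$. Indeed, if $\psi_x$ is injective, it is a conjugation by (R1); otherwise it kills $K$. Hence $\varphi_x(s(K))\le s(K)Z$. Since $Z$ is central, the subgroup $D=s([K,K])$ satisfies $\varphi_x(D)\le D$ for every $x$.

So the elements of $D$ fix all letters, and all their sections lie in $D$. By~\eqref{eq-action} and induction, $D$ acts trivially on $X^*$. Yet $D\ne1$ by (R2).
\end{proof}

\begin{lemma}\label{lem-rigid}
For $n\ge4$, the extended mapping class group $\Gamma$ of the sphere with $n+1$ punctures is rigid.
\end{lemma}

\begin{proof}
Property (R1) for the sphere with at least five punctures is a theorem of Bell and Margalit \cite[Theorem~1]{BM}.

For (R2), let $\Gamma_0$ be the pure mapping class group. Let $F$ be the kernel of the map on $\Gamma_0$ that forgets one puncture. By the Birman exact sequence, $F$ is the fundamental group of the sphere with $n$ punctures, a free group of rank $n-1$. The quotient $\Gamma_0/F$ embeds in $\mathrm{Out}(F)$ through conjugation \cite[Theorems~4.6 and~8.8]{FM}. As $F$ has trivial centre, its centraliser in $\Gamma_0$ is trivial.

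Let $L$ have finite index in $\Gamma_0$. Roots are unique in $F$, so an element of $\Gamma_0$ that centralises $F\cap L$ centralises $F$, and is trivial. For a nontrivial normal subgroup $N$ of $L$, we get
\[1\ne[N,F\cap L]\le N\cap F.\]
Thus $N\cap F$ is a nontrivial normal subgroup of the nonabelian free group $F\cap L$. Two such subgroups cannot commute: they are not cyclic, whereas centralisers of nontrivial elements are.
\end{proof}

A faithful finite-state action of $\BB_3$ is known~\cite{LMOS}. We need one whose states all lie in $\BB_3$. We use the Bellaterra automaton, which has three states $\beta_0,\beta_1,\beta_2$ over $\{0,1\}$. By a theorem of Muntyan (see~\cite{Nek,SV}), the group it generates has the presentation $\langle\beta_0,\beta_1,\beta_2:\beta_i^2=1\rangle$.

\begin{proposition}\label{prop-three}
The group $\BB_3$ is generated by an invertible Mealy automaton with $6$ states and $13$ letters.
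\end{proposition}

\begin{proof}
Write $\BB_3=\langle s,t:s^2=t^3\rangle$. Put $\zeta=s^2$, which is central, and $s_j=t^jst^{-j}$ for $j\in\ZZ/3\ZZ$. On $X_1=\ZZ/3\ZZ\times\{0,1\}$, set
\begin{align*}
(i,y)\cdot t&=(i+1,\,y), & t|_{(i,y)}&=\zeta\text{ if }i=2,\text{ and }1\text{ otherwise},\\
(i,y)\cdot s&=(i,\,y\cdot\beta_i), & s|_{(i,y)}&=s_k,\text{ where }\beta_i|_y=\beta_k.
\end{align*}
The relation $\beta_i^2=1$ gives $\beta_i|_y=\beta_i|_{y\cdot\beta_i}$. So both $s^2$ and $t^3$ fix every letter, with section $\zeta$, and we have a self-similar structure on $\BB_3$. The element $s_j$ sends $(i,y)$ to $(i,\,y\cdot\beta_{i+j})$. Its section there is $s_k$, where $\beta_{i+j}|_y=\beta_k$.

Let $\epsilon\colon\BB_3\to\ZZ$ be the morphism with $\epsilon(s)=3$ and $\epsilon(t)=2$. On $X_2=\{0,\dots,6\}$, set $r\cdot g=r'$ and $g|_r=\zeta^k$, where $r+\epsilon(g)=7k+r'$ and $r'\in X_2$. The generating set $\{1,\zeta,t,s_0,s_1,s_2\}$ is closed under sections over $X=X_1\sqcup X_2$.

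Assume that $g$ acts trivially on $X^*$. Since it fixes $X_1$, its exponent sum in $t$ is divisible by $3$. So $g$ lies in $H=\langle s_0,s_1,s_2\rangle$. The group $H$ acts on $(\{0\}\times\{0,1\})^*$ through $s_j\mapsto\beta_j$. As the $s_j$ become involutions modulo $\zeta$, the kernel of this action is $\langle\zeta\rangle$. Thus $g=\zeta^k$ for some $k$.

If $\zeta^k$ acts trivially, it fixes $0\in X_2$. Then $7$ divides $k$, and the section $\zeta^{6k/7}$ acts trivially too. By descent, $k=0$.
\end{proof}

\begin{theorem}\label{thm-braid}
The braid group $\BB_n$ is an automaton group if, and only if, $n\le3$. For $n\ge4$, no finite-index subgroup of $\BB_n$ admits a faithful self-similar structure.
\end{theorem}

\begin{proof}
The group $\BB_1$ is trivial, $\BB_2\cong\ZZ$ is generated by the adding machine, and $\BB_3$ is covered by Proposition~\ref{prop-three}.

Let $n\ge4$ and keep the notation of Lemma~\ref{lem-rigid}. Capping the disc gives a morphism $p\colon\BB_n\to\Gamma$. Its kernel is generated by the central full twist $\Delta^2$, and it maps the pure braid group onto $\Gamma_0$ (see~\cite{BM}). The linking number of the first two strands is a morphism from the pure braid group to $\ZZ$ that sends $\Delta^2$ to $1$. So $p$ maps its kernel isomorphically onto $\Gamma_0$. Let $s$ be the inverse isomorphism. For $G$ of finite index in $\BB_n$, apply Proposition~\ref{prop-obstruct} with $P=s^{-1}(G)$.
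\end{proof}

\begin{corollary}
For $n\ge4$, the braid monoid $\BB_n^+$ is an automaton monoid whose group of fractions is not an automaton group. Moreover, no invertible automaton generates $\BB_n^+$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm-pic} applies to $\BB_n^+$~\cite{Pic}, so the first claim follows from Theorem~\ref{thm-braid}. An invertible automaton generating $\BB_n^+$ would give a morphism from $\BB_n^+$ to the group $\BB_n\wr\mathrm{Sym}(X)$. It would extend to $\BB_n$ and define a self-similar structure there. This structure would be faithful, since every braid is a quotient of two positive braids.
\end{proof}

\section{Examples and counterexamples}\label{sec-ex}

\begin{example}\label{ex-strict}
By Section~\ref{sec-prelim} and Theorem~\ref{thm-main}, the monoid $\EE$ is generated by an automaton with four states and five letters. Its two rules, together with $q\one\to\one q$, form a quadratic normalisation. However, Theorem~\ref{thm-pic} does not apply to $\EE$ for any generating set.

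Suppose that it does, and put $\pi(m)=m|_\one$ in $\mathcal T_\NM$. By~\eqref{eq-cocycle}, $\pi(mm')$ is a right multiple of $\pi(m)$. Moreover, $m=\pi(m)q$, where $q=\one\cdot m$ is the last letter of the normal form of $m$. This letter is not the unit unless $m$ is.

Let $C$ bound the lengths over $\{a,b,z\}$ of the elements of $Q$, and take $n>2C$. Then $\pi(a^n)=a^i$ and $\pi(b^n)=b^k$ with $i,k\ge n-C$. The element $\pi(a^nz)=\pi(b^nz)$ is a proper left divisor of $a^nz$. So it has length at most $n$ and contains no $z$. But a common right multiple of $a^i$ and $b^k$ without $z$ has length at least $i+k>n$, a contradiction.
\end{example}

\begin{example}
A monoid with a quadratic normalisation is finitely presented. Some finitely generated submonoids of free monoids are not~\cite{Markov}. They are nevertheless automaton monoids, by Theorem~\ref{thm-trace}.
\end{example}

\begin{example}
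Let $k\ge3$. The Artin--Tits group of type $B_k$ has finite index in $\BB_{k+1}$. Those of types $\widetilde A_{k-1}$ and $\widetilde C_{k-1}$ have finite index in the extended mapping class group of the sphere with $k+2$ punctures (see~\cite{BM}). By Section~\ref{sec-groups}, none of them admits a faithful self-similar structure.
\end{example}

We now turn to the Question. Brough and Cain \cite[Question~16]{BC} ask for ways to show that a residually finite semigroup is not an automaton semigroup. The following test rests on the classical bound for cycle lengths on a rooted tree.

\begin{lemma}\label{lem-prime}
Let $c$ and $m$ belong to an automaton semigroup over $X$, and let $p>|X|$ be prime. If $c^pm=m$, then $cm=m$.
\end{lemma}

\begin{proof}
Suppose that a word $\mathbf xy$, with $y\in X$, is periodic under $c$. Then $\mathbf x$ has some period $d$, and $c^d$ acts on the set $\mathbf xX$. So the period of $\mathbf xy$ is $dd'$ for some $d'\le|X|$. By induction, all periods on $X^k$ divide $e=(|X|!)^k$. Hence $c^{j+e}$ and $c^j$ agree on $X^k$ for large $j$.

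Take for $j$ a large multiple of $p$, and choose $r>0$ such that $p$ divides $re-1$. On $X^k$, we obtain $m=c^jm=c^{j+re}m=cm$. This holds for every $k$.
\end{proof}

Let $\RR$ be the monoid with generators $a,b,\bar a,\bar b,c,z$ and relations
\[cx=\bar x,\qquad \bar xy=y\bar x,\qquad \bar xz=xz\qquad\text{for }x,y\in\{a,b\}.\]

\begin{theorem}\label{thm-rot}
The monoid $\RR$ has a quadratic normalisation of breadth $(3,4)$ satisfying {\rm(U)}, and its opposite $\RR^{\rm op}$ is automatic. Both monoids are residually finite. Neither embeds in an automaton semigroup.
\end{theorem}

\begin{proof}
\emph{Normalisation.} Add the letter $\one$ and consider the rules
\[cx\to\one\bar x,\qquad \bar xz\to xz,\qquad \bar xy\to y\bar x,\qquad q\one\to\one q\quad(q\ne\one).\]
In this order, they decrease the number of letters $c$, the number of barred letters, the number of pairs with a barred letter to the left of an $a$ or a $b$, and the number of pairs with a non-unit to the left of a unit. Each rule preserves the numbers listed before its own. So the system terminates.

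The only overlaps are the words $qr\one$, where $qr\to q'r'$ is a rule of one of the first three kinds. Both reductions lead to $\one q'r'$. The system is thus convergent, and it defines a quadratic normalisation satisfying (U).

\emph{Breadth.} Let $qrs$ be a word with $rs$ normal and $qr$ not normal. We check that $\NM_{12}(qrs)$ is normal.
\begin{itemize}
\item If $qr$ is $cx$ or $q\one$, the result is $\one$ followed by a normal word.
\item If $qr=\bar xz$, the result is the normal word $xzs$.
\item If $qr=\bar xy$, then $s\ne\one$ and the result is $y\,\NM(\bar xs)$. It is normal because $\NM(\bar xs)$ does not begin with $\one$.
\end{itemize}
Hence $d\le3$. The word $\NM_{121}(\bar a\bar az)=a\bar az$ is not normal, so the breadth is $(3,4)$.

\emph{Left multiplication.} Represent each element by its normal word $w$ without units. Multiplying on the left by a generator has the following effect.
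\begin{itemize}
\item A letter $a$, $b$ or $z$ is prefixed to $w$.
\item A letter $\bar x$ is inserted after the longest prefix of $w$ in $\{a,b\}^*$. It loses its bar if the next letter is $z$.
\item If $w=xw'$ with $x\in\{a,b\}$, then $c$ acts on $w$ as $\bar x$ acts on $w'$. Otherwise $c$ is prefixed to $w$.
\end{itemize}
Each operation shifts the remaining letters by at most one position. A finite automaton reading the two words simultaneously can check it, from either end. The mirror images of the normal words therefore form a right-automatic structure for $\RR^{\rm op}$.

\emph{Residual finiteness.} None of these operations shortens $w$, so every element has finitely many right divisors. Given $m\ne m'$, let $D$ be the finite set of right divisors of $m$ or of $m'$. Its complement is a left ideal, which we collapse to a point. Left multiplication then gives an action of $\RR$ on a finite set, and $m$ and $m'$ send the unit to different points. So $\RR$ and $\RR^{\rm op}$ are residually finite.

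\emph{No embedding.} For $x\in\{a,b\}$ and $u\in\{a,b\}^*$, we have
\[c\,xuz=\bar xuz=u\bar xz=uxz.\]
Thus $c$ rotates the word in front of $z$. For every prime $p$, the element $m=a^{p-1}bz$ satisfies $c^pm=m\ne cm$. Lemma~\ref{lem-prime} rules out an embedding of $\RR$. Its proof applies equally to the relation $mc^p=m$, which rules out an embedding of $\RR^{\rm op}$.
\end{proof}

Any quadratic normalisation that violates (H) has $p\ge4$ and $d\ge3$, so the breadth $(3,4)$ is the smallest possible. The mirror normalisation for $\RR^{\rm op}$ satisfies (H), but it pushes units to the right. Hence neither hypothesis of Theorem~\ref{thm-pic} can be traded for residual finiteness.

Two questions remain open. The first is Problem~B for $n\ge4$. By Theorem~\ref{thm-braid}, an automaton that solves it must have states outside $\BB_n$. The second arises because the relations $c^pm=m$ of $\RR$ do not preserve length.
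\begin{quote}
\textbf{Problem D.} Let $M$ have a quadratic normalisation satisfying (U) in which no rule creates a unit letter. Is $M$ an automaton monoid?
\end{quote}

\begin{thebibliography}{99}

\bibitem{BBM} J.~Belk, C.~Bleak, and F.~Matucci. Rational embeddings of hyperbolic groups. arXiv:1711.08369.

\bibitem{BM} R.~W. Bell and D.~Margalit. Injections of Artin groups. \emph{Comment. Math. Helv.} 82 (2007). arXiv:math/0501051.

\bibitem{BC} T.~Brough and A.~J. Cain. Automaton semigroups: new construction results and examples of non-automaton semigroups. \emph{Theoret. Comput. Sci.} 674 (2017). arXiv:1601.01168.

\bibitem{Cain} A.~J. Cain. Automaton semigroups. \emph{Theoret. Comput. Sci.} 410 (2009).

\bibitem{DG} P.~Dehornoy and Y.~Guiraud. Quadratic normalisation in monoids. \emph{Internat. J. Algebra Comput.} 26 (2016). arXiv:1504.02717.

\bibitem{Traces} V.~Diekert and G.~Rozenberg, editors. \emph{The Book of Traces}. World Scientific, 1995.

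\bibitem{Epstein} D.~Epstein, J.~Cannon, D.~Holt, S.~Levy, M.~Paterson, and W.~Thurston. \emph{Word Processing in Groups}. Jones and Bartlett, 1992.

\bibitem{FM} B.~Farb and D.~Margalit. \emph{A Primer on Mapping Class Groups}. Princeton University Press, 2012.

\bibitem{Kap} M.~Kapovich. Arithmetic aspects of self-similar groups. \emph{Groups Geom. Dyn.} 6 (2012). arXiv:0809.0323.

\bibitem{Kou} E.~I. Khukhro and V.~D. Mazurov, editors. \emph{Unsolved Problems in Group Theory: The Kourovka Notebook}. arXiv:1401.0300.

\bibitem{LMOS} Y.~Lavrenyuk, V.~Mazorchuk, A.~Oliynyk, and V.~Sushchansky. Faithful group actions on rooted trees induced by actions of quotients. \emph{Comm. Algebra} 35 (2007).

\bibitem{Markov} Al.~A. Markov. On finitely generated subsemigroups of a free semigroup. \emph{Semigroup Forum} 3 (1971).

\bibitem{Nek} V.~Nekrashevych. \emph{Self-Similar Groups}. American Mathematical Society, 2005.

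\bibitem{Pic} M.~Picantin. Automatic semigroups \emph{vs} automaton semigroups. In \emph{ICALP 2019}. arXiv:1609.09364.

\bibitem{SV} D.~Savchuk and Y.~Vorobets. Automata generating free products of groups of order~2. \emph{J. Algebra} 336 (2011). arXiv:0806.4801.

\bibitem{Cont} Rational embeddings of continuous automatic groups. Preprint, arXiv:2612.37102, 2026.

\end{thebibliography}
\end{document}
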